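\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}\newcommand{\G}{\mathcal{G}}\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\p}{\partial}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\FL}{FL}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Global $tt^*$-geometry for non-abelian quotients of toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a deformation theorem for $tt^*$-geometry. For an orbifold with nef first Chern class and semisimple quantum cohomology, it reduces global positivity to a Hodge-theoretic condition at a single point. We deduce that the quotient of a toric Fano orbifold by any finite linear group has global $tt^*$-geometry for the $\widehat\Gamma$-real structure, including the directions of all twisted sectors of age at most one. Every quotient singularity occurs in this class, and in general no Landau-Ginzburg mirror is known. The global K\"ahler moduli space is constructed as a Hodge locus.
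\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cecotti and Vafa \cite{CV} predicted that the quantum cohomology of a Fano manifold carries a positive definite solution of the $tt^*$-equations for all K\"ahler parameters. On physical grounds this solution should survive every relevant or marginal perturbation. In the language of Hertling \cite{He}, the quantum $\mathcal D$-module should underlie a variation of pure and polarized TERP-structures. Iritani defined the required real structure by means of the $\widehat\Gamma$-class \cite{Ir1} and proved positivity on the $(p,p)$-classes near the large volume limit \cite{Ir2}. Results far from this limit usually rest on a Landau-Ginzburg mirror, to which a theorem of Sabbah \cite{Sa} is applied. Reichelt and Sevenheck \cite{RS} did this for nef toric manifolds. Mann and Reichelt \cite{MR} treated weak Fano toric orbifolds whose cohomology is generated in degree at most two, and glued the $tt^*$-geometry of such an orbifold to that of a crepant resolution. Toric mirror symmetry has since been extended to all projective toric stacks \cite{CCIT,Ir3}. Global solutions are also known for special Stokes data \cite{HS,GIL}. For quotients by non-abelian groups there is no general mirror construction, and the results on Stokes data and integral structures known to us concern low dimensions \cite{IT,BM}.\\

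In this paper we obtain global $tt^*$-geometry without a mirror family. Consider any orbifold with nef first Chern class and semisimple quantum cohomology. Suppose that at one parameter of degree at most two the quantum connection is the Fourier-Laplace transform of a polarized variation of Hodge structure with real vanishing cycles. We show that the same then holds on the whole connected set of semisimple parameters of degree at most two (Theorem \ref{thm:general}). We apply this to $\X=[Y/G]$, where $Y$ is a toric Fano orbifold and $G$ is any finite group acting linearly on its homogeneous coordinates and preserving their degrees. This class contains all toric Fano orbifolds and all quotients $[\PP^n/G]$. We prove that the Stokes data of $\X$ are rational for the $\widehat\Gamma$-structure, and that the resulting $tt^*$-geometry extends to a global K\"ahler moduli space (Theorem \ref{thm:main}).\\

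The starting point of the deformation is found by restricting to cyclic subgroups, as in Artin's induction theorem. The cyclic quotients are toric and have mirrors. This reduction stops working once the twisted parameters of $G$ are non-zero, and there the deformation theorem takes over. Its proof follows the pattern of Simpson's study of non-abelian Hodge loci \cite[\S 12]{Si}, and it uses the Schwarz lemma as in Deligne's finiteness theorem \cite{De2}. The main additional step is a description of the Hodge filtration by growth conditions alone. A related filtration on the second structure connection appears in \cite{IMM}.\\

The prediction of Cecotti and Vafa for arbitrary Fano manifolds is not settled here. For non-abelian $G$ our moduli space is analytic, and we do not show that it covers an algebraic variety (compare \cite[Conjecture 12.3]{Si} and \cite{ET}). We prove rationality, not integrality, of the Stokes data, and we do not compare $\X$ with its crepant resolutions.\\

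The paper is organized as follows. Section 2 introduces the orbifolds. In section 3 we study local systems generated by reflections and prove the deformation theorem (Theorem \ref{thm:deform}). Section 4 attaches such a local system to orbifold quantum cohomology. In section 5 we use the mirror theorem of Coates, Corti, Iritani and Tseng for the cyclic quotients to find a starting point (Proposition \ref{prop:start}). Section 6 constructs the global moduli space and its $tt^*$-geometry.

\section{Some facts on quotients of toric orbifolds}

Let $Y$ be a projective toric orbifold of dimension $n$ with $c_1(Y)$ ample. Its stacky fan consists of a lattice $N$, a simplicial fan $\Sigma$ and vectors $b_1,\dots,b_m$ on the rays. We assume that the $b_j$ generate $N$. Then $Y=[\mathcal U/T]$ for an open set $\mathcal U\subset\C^m$ and a torus $T\subset(\C^*)^m$. We write $D_j$ for the toric divisors. The centralizer of $T$ in $GL_m(\C)$ is a product of general linear groups. It is connected and preserves $\mathcal U$.

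\begin{defn}\label{def:quot}
Let $\widetilde G\subset GL_m(\C)$ contain $T$ as a central subgroup of finite index, and put $G=\widetilde G/T$. We call $\X=[\mathcal U/\widetilde G]=[Y/G]$ a linear quotient of $Y$.
\end{defn}

Abelian groups $\widetilde G$ give all toric Fano orbifolds. For $Y=\PP^n$ every finite $G\subset PGL_{n+1}(\C)$ is allowed. In particular every quotient singularity $[\C^n/G]$ is an open substack of a linear quotient.

Let $C\subset G$ be cyclic. Its preimage in $\widetilde G$ is abelian and reductive, so it can be diagonalized within the weight spaces of $T$. Hence $\X_C:=[Y/C]$ is toric. It has the same fan and the same vectors $b_j$, in a lattice $N_C\supset N$ with $N_C/N\simeq C$.

On a component of the inertia stack, an orbifold vector bundle $E$ splits into eigenbundles. Write the eigenvalues as $e^{2\pi if}$ with $0<f\le 1$, and let $x$ run over the corresponding Chern roots. We put
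\[
\Ch(E)=\sum e^{2\pi i(f+x)},\qquad \widehat\Gamma(E)=\prod\Gamma(f+x),\qquad \widehat\Gamma=\widehat\Gamma(T\X).
\]
These are the classes of \cite[\S 2.4]{Ir1}, up to the involution of the inertia stack. The $\Q$-span of the classes $\Ch(E)$ of topological orbifold bundles is a rational form of $H^*_{orb}(\X,\C)$.

\section{Lefschetz systems and variations of Hodge structure}

\subsection{Lefschetz systems}
Let $B$ be a complex manifold and let $u_1,\dots,u_r$ be holomorphic functions on $B$, given locally and up to order. They may take equal values.

\begin{defn}
A Lefschetz system over $B$ is a complex local system $V$ on the complement of the hypersurfaces $t=u_i$ in $\C_t\times B$, with a flat non-degenerate symmetric form $Q$, such that:
\begin{enumerate}
\item Near each point $(u,b)$ there is a given orthogonal decomposition $V=V'\oplus\bigoplus_{u_i(b)=u}\C\delta_i$. Here $V'$ is constant, $\delta_i$ is flat and given up to sign, $Q(\delta_i,\delta_i)=2$, and $(t-u_i)^{1/2}\delta_i$ is single-valued.
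\item Each fibre $V_b$ has no non-zero global flat section and has quasi-unipotent monodromy at $t=\infty$.
\end{enumerate}
\end{defn}

Fix $b$ and let $V_u$ be the span of the vanishing cycles $\delta_i$ with $u_i=u$. Transport the $\delta_i$ to a base point along a distinguished system of paths. By (2) they span the stalk. We call $V_b$ \emph{real} if all $Q(\delta_i,\delta_j)$ are real. The real span of the $\delta_i$ is then a flat real structure. The numbers $Q(\delta_i,\delta_j)$ are locally constant in $b$, so over a connected base all fibres are real if one is.

\begin{defn}
A point $b$ is a Hodge point if $V_b$ is real and underlies a variation of Hodge structure of weight $0$, polarized by $Q$, for which each $\delta_i$ has type $(0,0)$ at $t=u_i$.
\end{defn}

The last condition makes sense because the variation extends over $u_i$ on a double cover. We use the following facts about polarized variations with quasi-unipotent local monodromy. The first three are in \cite[\S\S 3, 4, 6, 7]{Sch} and the last is \cite[Theorem 2.8]{CK}. We write $\theta$ for the Higgs field.
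\begin{enumerate}
\item[(H1)] Period maps on a disc decrease distances. A variation on the complement of a normal crossing divisor extends if its local monodromy is trivial.
\item[(H2)] For unipotent monodromy at $t=\infty$, the Hodge bundles extend to subbundles of the canonical extension. In frames of this extension the Hodge metric and its inverse are bounded by a power of $\log|t|$.
\item[(H3)] If $\sigma$ is a holomorphic section of $\Gr_F^p$ with $\theta\sigma=0$, then $\log\|\sigma\|$ is subharmonic, and $\sigma$ is flat if $\|\sigma\|$ is constant. On an algebraic curve the monodromy is semisimple, and the Hodge components of global flat sections are flat.
\item[(H4)] Let $F$ be a horizontal filtration of the canonical extension of a unipotent real local system on $\Delta^*\times B$, with $F^{1-q}=(F^q)^\perp$. If its value at $(0,b)$ generates a nilpotent orbit, then $F$ is a polarized variation near $(0,b)$.
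\end{enumerate}

\subsection{The Hodge filtration}
Let $q\in\Z$ and $-1\le a\le0$. Consider single-valued holomorphic sections $s$ of $V_b\otimes\OO$ which near each singular point have the form
\begin{equation}\label{eq:local}
s=s'+\sum_i g_i\cdot(t-u_i)^{q-1/2}\delta_i,\qquad s'\in V'\otimes\OO,\quad g_i\in\OO .
\end{equation}
Let $A^q_a(b)$ be the space of those $s$ whose coefficients in a flat frame are $O(|t|^{a-\epsilon})$ in sectors at infinity, for some $\epsilon>0$. Put $A^q=A^q_0$. The space $A^q_a(b)$ is the space of sections over $\PP^1\times\{b\}$ of a vector bundle on $\PP^1\times B$. Its dimension is therefore upper semicontinuous in the analytic Zariski topology. We say that $V$ has \emph{constant type} if all these dimensions are independent of $b$. By Grauert's theorem the $A^q_a$ then form vector bundles on $B$.

Let $b$ be a Hodge point and $q\ge1$. Let $\overline F{}^q$ be the vector bundle on $\PP^1$ of sections of $F^q$ which are bounded near the $u_i$ and $O(|t|^{-\epsilon})$ at infinity. At a singular point $u$ the space $F^q$ is orthogonal to $V_u$, so the covering involution acts trivially on it. Hence a frame of $\overline F{}^q$ near $u$ is a frame of $F^q$ on the double cover. Near infinity, apply (H2) on a cyclic cover and choose a frame of eigenvectors of the deck group. This gives a frame $f_\alpha$ of $\overline F{}^q$ and exponents $a_\alpha\in[-1,0)$ such that the $t^{-a_\alpha}f_\alpha$ form a frame of the canonical extension of $F^q$.

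\begin{prop}\label{prop:filt}
At a Hodge point and for $q\ge1$, the bundle $\overline F{}^q$ is globally generated and $H^0(\PP^1,\overline F{}^q)=A^q$.
\end{prop}

\begin{proof}
We first show that local sections of $\overline F{}^q$ have the form \eqref{eq:local}. Put $x=t-u$ and write $f=f'+x^{1/2}g$ with $g\in V_u\otimes\OO$. If $q\ge2$, then $x^{1/2}\p_tf$ tends to $g(0)/2$, and this limit lies in $F^{q-1}\cap V_u=0$. So $\p_tf$ is a bounded section of $F^{q-1}$. By induction $\p_t^{q-1}f$ is bounded, which gives
\begin{equation}\label{eq:order}
Q(f,\delta_i)=O(x^{q-1/2}).
\end{equation}
In particular $H^0(\overline F{}^q)\subset A^q$.

Conversely, let $s\in A^q$, and suppose that $s$ lies in $F^j$ but not in $F^{j+1}$ for some $j<q$. Let $k\ge0$ be maximal with $\p_t^ks\notin F^{j-k+1}$. The class $\sigma$ of $\p_t^ks$ in $\Gr_F^{j-k}$ is non-zero and satisfies $\theta\sigma=0$. Near $u$ we have
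\[
\p_t^ks=O(1)+\sum_iO(x^{q-k-1/2})\,\delta_i .
\]
This is bounded if $k<q$. If $k\ge q$, then by \eqref{eq:order} the class of $\delta_i$ in $V/F^{j-k+1}=(F^{k-j})^*$ is $O(x^{k-j-1/2})$. The sum then contributes $O(x^{q-j-1})$ to $\sigma$, which is again bounded. By (H2), $\|\sigma\|$ tends to zero at infinity. This contradicts (H3) and the maximum principle. Hence $A^q=H^0(\overline F{}^q)$.

Finally, suppose that $q\ge1$ is maximal such that $\overline F{}^q$ is not globally generated. Then there is a non-zero map $\varphi:\overline F{}^q\to\OO(-\infty)$. It kills $A^q$, and so it kills $A^{q+1}$ and $\p_tA^{q+1}$. As $A^{q+1}$ generates $F^{q+1}$, we may regard $\varphi$ as a section of $(\Gr_F^q)^*=\Gr_F^{-q}$ with $\theta\varphi=0$. It is bounded near the $u_i$. At infinity $\varphi(t^{-a_\alpha}f_\alpha)=O(|t|^{-a_\alpha-1})=O(1)$, so $\log\|\varphi\|\le \text{const}\cdot\log\log|t|$. A subharmonic function on $\C$ with this growth is constant. By (H3), $\varphi$ is a non-zero global flat section of $V_b$, which is impossible.
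\end{proof}

\subsection{Deformations}

\begin{lem}\label{lem:closed}
If the number of distinct values of the $u_i$ is constant on $B$, then a limit of Hodge points with fixed Hodge numbers is a Hodge point.
\end{lem}

\begin{proof}
Let $b_\nu\to b$. By (H1) the period maps are Lipschitz on compact sets, uniformly in $\nu$. So the monodromy $r_u$ along a fixed loop around $u$ has bounded operator norm for the Hodge metrics at a base point $t_0$. The same holds for the $Q$-orthogonal projector $\pi_u=(1-r_u)/2$ onto $V_u$. Let $J$ be the Weil operator. Since $Q$ is positive definite on the real vectors of $V_u$, every such vector $v$ satisfies
\[
\|v\|^2=Q(\pi_uJv,v)\le\|\pi_u\|\,\|v\|\,Q(v,v)^{1/2}.
\]
The $V_u$ span the stalk, so the Hodge metrics at $t_0$ are bounded above. Their determinants are fixed by $Q$. Hence the Hodge structures at $t_0$ stay in a compact subset of the period domain. A subsequence of the period maps therefore converges to a period map for $V_b$. By (H1) it also converges on the double covers of discs around the singular points, so the $\delta_i$ keep their type.
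\end{proof}

\begin{thm}\label{thm:deform}
Let $V$ be a Lefschetz system of constant type over a connected manifold $B$. If one point of $B$ is a Hodge point, then all points are.
\end{thm}

\begin{proof}
We first show that the Hodge points form an open set. Let $b_0$ be one of them and $q\ge1$. Consider on $\PP^1\times B$ the map
\[
A^q_{-1}\otimes\OO(-1)\longrightarrow A^q\otimes\OO,\qquad s\mapsto s\otimes t-ts\otimes1 .
\]
By Proposition \ref{prop:filt} its restriction to $b_0$ is the standard resolution of the globally generated bundle $\overline F{}^q$. So its cokernel is a vector bundle for $b$ near $b_0$. Evaluation maps the cokernel to $V\otimes\OO$, and we define $F^q$ to be the image.

Evaluation is continuous on the finite cover obtained by adjoining the roots $(t-u_i)^{1/2}$, and it is injective on fibres over $b_0$. For each $R$ it therefore remains injective on $|t|\le R$ when $b$ is close to $b_0$. Near infinity, lift a frame of $A^q/A^q_{-1}$ adapted to the subbundles $A^q_a$ to sections $s_\alpha$, and let $a_\alpha\in[-1,0)$ be their exact growth exponents. The sections $t^{-a_\alpha}s_\alpha$ are holomorphic in the canonical extension, with independent values at infinity. Their number is the rank of $F^q$. So $F^q$ extends to a subbundle there as well.

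Differentiation in $t$ or along $B$ maps $A^q$ to $A^{q-1}$. For $s\in A^0$ and $s'\in A^1$ the function $Q(s,s')$ is entire and tends to zero, hence vanishes. Thus $F^1$ is isotropic and $\nabla F^1\subset(F^1)^\perp$. Setting $F^{1-q}=(F^q)^\perp$ gives a horizontal filtration, which is the Hodge filtration at $b_0$. By (H4) it is polarized for $|t|\ge R$ and $b$ near $b_0$, if $R$ is large. On $|t|\le R$ the same follows by compactness, because the period domain is open in its compact dual. At $u_i$ the real vector $\delta_i$ lies in $(F^1)^\perp=F^0$, so it has type $(0,0)$. This proves openness. It also shows that the variations on the fibres form a variation on the total space.

Let $B^\circ\subset B$ be the connected dense open set on which the number of distinct $u_i$ is maximal. By openness and Lemma \ref{lem:closed}, all points of $B^\circ$ are Hodge points. For $b\notin B^\circ$ choose a disc $\Delta$ through $b$ with $\Delta\setminus\{b\}\subset B^\circ$. Near a point $(u,b)\in\C\times\Delta$, let $S$ be the normalized cover on which the $(t-u_i)^{1/2}$ are defined. The local system is trivial on $S$. By (H1) the period map extends to a log resolution of $S$. By (H3) it is constant on the exceptional curves, so it descends to $S$. This gives a polarized variation on $V_b$, and the $\delta_i$ have type $(0,0)$ by continuity.
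\end{proof}

\begin{lem}\label{lem:sub}
Let $V_b$ be a Lefschetz system over a point. Let $L$ be a real polarized variation of weight $0$ on the same curve, with no global flat section. Assume that its monodromies at the finite points are involutions, whose $(-1)$-eigenspaces $L_u$ have type $(0,0)$ at $u$. If there is an embedding of local systems $V_b\subset L_\C$ under which all $\delta_i$ are real, then $b$ is a Hodge point.
\end{lem}

\begin{proof}
The vector $\delta_j-r_u\delta_j=\sum_{u_i=u}Q(\delta_i,\delta_j)\delta_i$ is real, so $V_b$ is real. A flat endomorphism of $L_\C$ of type $(p,-p)$ with $p\ne0$ kills every $L_u$. The $L_u$ span, so it is zero. By (H3) all flat endomorphisms have type $(0,0)$, and every local subsystem is a subvariation. In particular $V_b$ is one.

Let $Q'$ be the induced polarization on $V_b$ and write $Q=Q'(\Phi\,\cdot,\cdot)$. The endomorphism $\Phi$ is flat and self-adjoint. Both forms are positive definite on each $V_u$, and these spaces span. Hence $\Phi$ is diagonalizable with positive eigenvalues. Its eigenspaces are mutually orthogonal subvariations, so $Q$ is a polarization.
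\end{proof}

\subsection{The Fourier-Laplace transform}
Let $\mathcal V$ be the minimal extension of $V_b$ to a regular holonomic $\C[t]\langle\p_t\rangle$-module. Put $z=\p_t^{-1}$ and $\G=\mathcal V[\p_t^{-1}]$. Choose a generic direction and integrate along parallel rays to define
\[
\ell_i(s)=(2\pi z)^{-1/2}\int_{u_i}^\infty e^{-t/z}Q(s,\delta_i)\,dt ,
\]
taking the finite part at $u_i$. These $\C[z^{\pm1}]$-linear functionals are a basis of solutions of the connection $z^2\nabla_z=t-z/2$, the \emph{Stokes basis}. Let $\G_0\subset\G$ be the $\C[z]$-lattice on which $\ell_i=O(e^{-u_i/z})$ as $z\to0$, for all $i$. Let $\ell_i^-$ be the functionals for the opposite rays, with the same leading terms, and put $P(s,s')=\sum_i\ell_i(s)(z)\,\ell_i^-(s')(-z)$. If $V_b$ is real, we declare the $\ell_i$ to be real. We obtain a TERP-structure $\FL(V_b)$ of weight $0$ in the sense of \cite{He}. As $b$ varies, these form a variation of TERP-structures.

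\begin{prop}\label{prop:sabbah}
If $b$ is a Hodge point, then $\FL(V_b)$ is pure and polarized.
\end{prop}

\begin{proof}
Let $F_\bullet\mathcal V$ be the Hodge filtration of the minimal extension. The space $F_j\mathcal V$ is spanned by the elements $\p_t^kf$, where $f$ is a section of $F^{k-j}$ which is $O(|t-u|^{-1/2})$ at each singular point $u$. Sabbah's theorem \cite[Corollary 3.15]{Sa} states that the lattice $\G_0'=\sum_jz^jF_j\mathcal V$, with the Fourier transform of the Hermitian form $Q(\cdot,\bar\cdot)$, is a pure polarized twistor structure.

If $k-j\ge1$, such a section $f$ is bounded because $F^1\cap V_u=0$ at $u$, so \eqref{eq:order} applies to it. It follows that $\G_0'\subset\G_0$. Since $\delta_i\in F^0$ at $u_i$, the space $F_0\mathcal V$ maps onto $\G_0/z\G_0$. Hence the two lattices are equal.

By \cite[\S 1]{Sa} the Fourier transformed form is the intersection pairing of cycles over opposite rays. These rays meet only at their common end points. So its matrix in the bases $\ell_i,\ell_j^-$ is a universal constant times the identity. After removing the factor $z^{1/2}$, it is therefore a universal multiple of the form defined by $P$ and the real structure. Both are positive in rank one, so the multiple is positive.
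\end{proof}

\section{Orbifold quantum cohomology}

In this section $\X$ is any projective orbifold of dimension $n$ with $c_1=c_1(\X)$ nef. Put $H=H^*_{orb}(\X,\C)$. Let $(\cdot,\cdot)$ be the orbifold Poincar\'e pairing and $\mu=(\deg-n)/2$ the grading operator. The Givental connection is
\[
\nabla_\xi=\p_\xi-z^{-1}\xi\circ_\tau,\qquad z^2\nabla_z=z^2\p_z+U+z\mu ,
\]
where $U$ is quantum multiplication by the Euler field. The pairing is $P(\alpha,\beta)=(\alpha(z),\beta(-z))$. We use weight $0$, which differs from \cite{MR} by the twist $z^{n/2}$.

Let $M\subset H$ be an open set on which the quantum product is analytic and semisimple. Let $B$ be a connected open subset of $M\cap H^{\le2}$ on which the product is given by the Gromov-Witten series or by its continuation inside $H^{\le 2}$. Then
\begin{equation}\label{eq:degree}
U=c_1\cup\;+\;(\text{terms which raise $\mu$ by less than }1)\qquad\text{on }B.
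\end{equation}
Indeed, by the dimension axiom no term raises $\mu$ by more than $1$. Equality requires multiplication by $c_1$ and a curve class of $c_1$-degree zero, and then the divisor axiom leaves only the cup product.

Let $u_i$ be the canonical coordinates on $M$, let $\pi_i$ be the projections onto the idempotents, and let $\eps_i$ be the idempotents rescaled to length one. For $\tau\in M$ we let $\C[t]\langle\p_t\rangle$ act on $\G_\tau=H[z^{\pm1}]$ by $t=z^2\nabla_z+z/2$ and $\p_t=z^{-1}$. The next lemma is a version of Dubrovin's construction in \cite{Du}.

\begin{lem}\label{lem:second}
There is a flat bundle $\mathcal W$ on the complement of the hypersurfaces $t=u_i$ in $\C\times M$, and a Lefschetz system $V$ in $\mathcal W$ with fibrewise constant quotient, such that:
\begin{enumerate}
\item $z^qH[z]$ is the space of rational sections of $\mathcal W_\tau$ of the form \eqref{eq:local}, where $s'$ now lies in the locally invariant part of $\mathcal W$.
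\item The coefficient of $(t-u_i)^{-1/2}\delta_i$ in $\alpha\in H$ is $(\alpha,\eps_i)/\sqrt2$.
\item $(H[z],\nabla,P)$ is the lattice with connection and pairing underlying $\FL(V_\tau)$, and $\ell_i(\alpha)\sim e^{-u_i/z}(\alpha,\eps_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $t\cdot z^k\alpha=z^kU\alpha+z^{k+1}(\mu+k+\tfrac12)\alpha$. It follows that the elements of $z^kH$ satisfy the equations of the flat connection
\begin{equation}\label{eq:second}
\nabla^{(k)}=d+(\mu+k-\tfrac12)\sum_i\pi_i\,d\log(t-u_i).
\end{equation}
For $k\gg0$ the same formula shows that $z^kH[z]$ is the free $\C[t]$-module on $z^kH$. This defines $\mathcal W$.

The polar divisor of \eqref{eq:second} has normal crossings. Since $\mu$ is skew, $\pi_i\mu\pi_i=0$, so the residue along $t=u_i$ has rank one and trace $k-\frac12\notin\Z$. At a crossing the residues commute and have different kernels, so their products vanish. By the normal form for non-resonant logarithmic connections \cite{De1}, the bundle is locally the sum of a trivial connection and of the line bundles $\OO\cdot(t-u_i)^{k-1/2}\delta_i$. The coefficient of $(t-u_i)^{k-1/2}\delta_i$ in $z^k\alpha$ is a non-zero multiple of $(\alpha,\eps_i)$. This gives (1) for $q\gg0$. Applying $\p_t$ shows that $z^qH[z]/z^{q+1}H[z]$ maps isomorphically onto the leading coefficients for every $q$, which proves (1).

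Let $V$ be the span of the $\delta_i$. The monodromy acts trivially on the quotient, and it is quasi-unipotent at infinity because $\mu$ is rational. A global flat section of $\mathcal W_\tau$ lies in $\G_\tau$ by (1) and is killed by $z^{-1}$, so it is zero.

The connection $\nabla^{(0)}$ preserves the form $((t-U)^{-1}\alpha,\beta)$. Its local monodromies are therefore orthogonal reflections, in vectors $\tilde\delta_i$ which we normalize to have square $2$. The inclusion $H\subset\G_\tau$ defines a flat map to $\mathcal W$, and we take $\delta_i$ to be the image of $\tilde\delta_i$. On the span of the $\tilde\delta_i$ the kernel consists exactly of the invariant vectors, that is, of the radical. So the form descends to a non-degenerate form $Q$ on $V$. Comparing the residues of $((t-U)^{-1}\alpha,\alpha)$ gives (2).

The quotient of $\G_\tau$ by the minimal extension of $V_\tau$ is constant, so it vanishes on inverting $\p_t$. Now (1) and (2) identify the lattice and give the asymptotics of $\ell_i$. A flat pairing is determined by its values on the $\ell_i$ and $\ell_j^-$, and these can be read off from the asymptotics. This proves (3).
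\end{proof}

\begin{lem}\label{lem:type}
Give $z^k\alpha$ the degree $k+\lambda-\frac12$ when $\mu\alpha=\lambda\alpha$, and give a sum the largest degree of its terms. For $\tau\in B$ and $-1<a\le0$ we have
\[
A^q_a(\tau)=\{s\in z^qH[z]\mid\deg s<a\}.
\]
The restriction of $V$ to $B$ has constant type.
\end{lem}

\begin{proof}
By \eqref{eq:degree}, $t$ raises the degree by at most one. On leading terms of degree $d$ it acts as $z(d+1)+c_1\cup$, which is injective for $d\ne-1$. Let $k\gg0$ and let $e_\alpha$ be a homogeneous basis of $z^kH$, with degrees $d_\alpha$. Then $\sum f_\alpha(t)e_\alpha$ has degree $\max(\deg f_\alpha+d_\alpha)$.

By \eqref{eq:degree} and \eqref{eq:second}, the matrix of $t\p_t$ in the frame $t^{-d_\alpha}e_\alpha$ is a constant nilpotent matrix plus $O(|t|^{-\epsilon})$. So an element of $z^kH[z]$ of degree $d$ grows exactly like $|t|^d$, up to powers of $\log|t|$. A power of $\det(t-U)$ moves any element of $\G_\tau$ into $z^kH[z]$. Hence the same growth holds for all elements of degree $d>-1$, and it holds as an upper bound for $d\le-1$. A section which tends to zero has zero image in the constant quotient $\mathcal W/V$, by Liouville's theorem. With Lemma \ref{lem:second}(1) this proves the formula.

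Finally, $A^q_{-1}$ consists of the $s\in A^q$ with $\deg(ts)<0$. This means that either $\deg s<-1$, or $\deg s=-1$ and $c_1$ kills the leading term. None of these conditions depends on $\tau$.
\end{proof}

\begin{thm}\label{thm:general}
Let $\X$ be a projective orbifold with nef first Chern class, and let $B$ be as above. If one point of $B$ is a Hodge point, then the quantum $\mathcal D$-module underlies a variation of pure and polarized TERP-structures on all of $B$. The real structure is spanned by the Stokes basis.
\end{thm}

\begin{proof}
By Lemma \ref{lem:type} and Theorem \ref{thm:deform} all points of $B$ are Hodge points. Now apply Proposition \ref{prop:sabbah} and Lemma \ref{lem:second}(3).
\end{proof}

\section{Mirror correspondence and cyclic subgroups}

From now on $\X=[Y/G]$ is a linear quotient. For an orbifold bundle $E$ let $Z_E$ be the flat functional on the quantum $\mathcal D$-module which, at $z=1$, satisfies
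\[
Z_E(\alpha)=\int_{I\X}\alpha\,e^{-\tau}\,\widehat\Gamma\,\Ch(E)+o(1)
\]
as $\tau\in H^2(\X)$ tends to the large volume limit. These functionals span Iritani's rational and real structures. We call an element of their $\Q$-span \emph{$\widehat\Gamma$-rational}.

\subsection{Cyclic quotients}
Let $C\subset G$ be cyclic. For $c\in(\C^*)^m$ consider the Laurent polynomial $W=\sum_jc_jx^{b_j}$ on the torus $\mathrm{Hom}(N_C,\C^*)$. It is convenient and non-degenerate because $c_1(Y)$ is ample. The set of pairs $(c,x)$ with $dW(x)=0$ is smooth, so $W$ is a Morse function for general $c$. We use the following special case of the main results of \cite{CCIT}.

\begin{thm}\label{thm:ccit}
There is a mirror map $\tau(c)=\sum_jD_j\log c_j+\tau'(c)$, where $\tau'(c)\in H^{<2}_{orb}(Y)$ is independent of $C$ and vanishes in the large volume limit. The Brieskorn lattice of $W$ is isomorphic to the quantum $\mathcal D$-module of $\X_C$ at $\tau(c)$, twisted by $z^{n/2}$. The isomorphism respects the pairings and identifies the Jacobian ring with the quantum cohomology ring. For a box element $v=\sum_jf_jb_j$ it sends $c^fx^v\,dx/x$ to $\mathbf 1_v$, up to terms which vanish in the large volume limit.
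\end{thm}

In \cite{CCIT} this is stated over a completed Novikov ring. Here all series are polynomials, because they are homogeneous and all Novikov variables have positive degree. The mirror map comes from the non-extended $I$-function, which depends only on $\Sigma$ and the $b_j$.

By stationary phase, the integrals over the Lefschetz thimbles are $\kappa z^{n/2}\ell_i$, for a constant $\kappa$ depending only on $n$. The next lemma is due to Iritani \cite{Ir1} when $N_C$ is generated by vectors of age at most one, which need not hold here. We prove it by the method of \cite{AGIS}.

\begin{lem}\label{lem:gamma}
The functionals $\kappa\ell_i$ of $\X_C$ are $\widehat\Gamma$-rational.
\end{lem}

\begin{proof}
Let $c_j>0$ and let $v=\sum_{j\in\sigma}f_jb_j$ be a box element with $0<f_j<1$. Let $\mathrm{vol}_\sigma(a)$ be the derivative, in all $a_j$ with $j\in\sigma$, of the volume of $\{\xi\mid\langle b_j,\xi\rangle\le a_j\text{ for all }j\}$. It has polynomial growth, and it equals $\int_{\X_{C,v}}\exp(\sum a_jD_j)$ when $\sum a_jD_j$ is ample. Put $f'_j=f_j$ for $j\in\sigma$ and $f'_j=1$ otherwise. Using $e^{-y}=\int_{X>\log y}e^{X-e^X}dX$ for the terms with $j\notin\sigma$, we get
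\[
\int_{\R_{>0}^n}c^fx^ve^{-W}\frac{dx}x=\int_{\R^m}\mathrm{vol}_\sigma(X-\log c)\prod_je^{f_j'X_j-e^{X_j}}dX_j .
\]
As $-\log c$ goes to infinity in an ample direction, the set where $X-\log c$ is not ample has exponentially small mass. So the integral equals
\[
\int_{\X_{C,v}}\prod_jc_j^{-D_j}\,\Gamma(f_j'+D_j)+o(1).
\]
The $D_j$ generate the cohomology of each sector, so these asymptotics determine a flat functional. Thus the cycle $\R_{>0}^n$ gives $Z_\OO$. Continuing $\log c_j$ by $-2\pi i$ multiplies the asymptotics of $x^vdx/x$ by $\Ch(\OO(D_j))$. Hence $Z_E$ lies in the lattice of thimbles for every $E=\OO(\sum n_jD_j)$. The classes $\Ch(E)$ of these bundles span the orbifold cohomology \cite{BH}, so the two rational structures agree.
\end{proof}

\subsection{Restriction to cyclic subgroups}
Fix a general $c$ and put $\tau_0=\tau(c)$. Let $\A_g$ be the cohomology of the part of $I\X\times_\X Y$ which lies over $g\in G$, and let $\A=\bigoplus_g\A_g$. Twisted stable maps to $\X$, with a trivialization of the induced $G$-torsor at the markings, define a product on $\A$ with parameter $\tau_0$. This is the construction of \cite{FG,JKK}, carried out with the virtual classes of \cite{AGV}. We use its standard properties:
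\begin{enumerate}
\item $\A$ is an associative $G$-graded algebra with a $G$-action, and $ab=g(b)\,a$ for $a\in\A_g$.
\item The Poincar\'e pairing $\A_g\times\A_{g^{-1}}\to\C$ is perfect and equals $(ab,1)$.
\item For each subgroup $K$, the ring $(\bigoplus_{g\in K}\A_g)^K$, with the pairing divided by $|K|$, is the quantum cohomology of $[Y/K]$ at $\tau_0$.
\end{enumerate}
Let $\res_C:H^*_{orb}(\X)\to H^*_{orb}(\X_C)$ be the map which drops the components with $g\notin C$. It commutes with $\mu$ and with multiplication by $\A_1$, and hence with $U$. The direct sum of these maps over all cyclic $C$ is injective.

\begin{lem}\label{lem:res}
The quantum cohomology of $\X$ is semisimple at $\tau_0$. The map $\res_C$ sends each normalized idempotent of $\X$ to an integral combination of normalized idempotents of $\X_C$.
\end{lem}

\begin{proof}
The ring $\A_1$ is semisimple by Theorem \ref{thm:ccit}. The group $G$ acts trivially on it, because the centralizer of $T$ is connected. So a primitive idempotent $e\in\A_1$ is central in $\A$. Put $R=e\A$. Since $R_1=\C e$, property (2) shows that every non-zero element of $R_g$ is invertible, and so $\dim R_g\le1$. The critical point belonging to $e$ has $|C|$ preimages in $\mathrm{Hom}(N_C,\C^*)$. By Theorem \ref{thm:ccit} this forces $R_g\ne0$ for all $g\in C$. Thus $R=\bigoplus_g\C a_g$ is a twisted group algebra of $G$, and it is semisimple. By (1) its invariant part is its centre.

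By the orthogonality relations, the normalized idempotents of the centre are
\[
\eps_{e,\rho}=(e,e)^{-1/2}\sum_{g\in G}\mathrm{tr}\,\rho(a_g^{-1})\,a_g ,
\]
where $\rho$ runs over the simple $R$-modules and $(e,e)$ is computed on $Y$. The same formula holds for $C$. Hence $\res_C\eps_{e,\rho}=\sum_\chi[\rho|_C:\chi]\,\eps_{e,\chi}$.
\end{proof}

Put $\Pi=H^2(\X)\oplus H^{<2}_{orb}(\X)$. As $c_1$ is ample, the Taylor coefficients of the Gromov-Witten potential along $\Pi$ are polynomials in the coordinates on $\Pi$ and their exponentials. So each point of $\Pi$ carries a formal Frobenius manifold. By Lemma \ref{lem:res} it is semisimple on a connected dense open set $\Pi^{ss}$ containing $\tau_0$. Cotti \cite{Co} proved that every semisimple formal Frobenius manifold over $\C$ converges. We therefore obtain a neighbourhood $M$ of $\Pi^{ss}$ as in section 4. Let $B$ be the component of $M\cap H^{\le2}$ which contains $\Pi^{ss}$.

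\begin{prop}\label{prop:start}
The point $\tau_0$ is a Hodge point for $\X$, and the functionals $\kappa\ell_i$ of $\X$ are $\widehat\Gamma$-rational.
\end{prop}

\begin{proof}
Let $C$ be cyclic. Put $\phi=W$ if $n$ is odd and $\phi=W+y^2$, with an extra variable $y\in\C$, if $n$ is even. Then $\phi$ is a tame Morse function whose fibres have even dimension $2k$. Its Gau\ss-Manin system differs only by constant systems from a polarized variation of weight $2k$ (see \cite[\S 4]{Sa}). Remove the constant summand of this variation, twist by $\R(k)$, and call the result $L_C$. Its local monodromies at the finite points are products of reflections in the vanishing cycles of nodes. These cycles are real and of type $(0,0)$.

By Theorem \ref{thm:ccit}, multiplication by an integral power of $z$ identifies the module $\G_{\tau_0}$ of $\X_C$ with the localized Gau\ss-Manin system of $\phi$. So the Lefschetz system of $\X_C$ is $L_C\otimes\C$. By Lemma \ref{lem:second}(2) and the compatibility of the pairings, its $\delta_j$ are the geometric vanishing cycles up to one common factor, which we scale to one.

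The map $\res_C$ is linear over $\C[t]\langle\p_t\rangle$. Hence the Lefschetz system $V_{\tau_0}$ of $\X$ embeds in $\bigoplus_CL_C\otimes\C$. By Lemma \ref{lem:second}(2), the component of $\delta_i$ in $L_C\otimes\C$ is $\sum_j(\res_C\eps_i,\eps_j)\delta_j$. This is real by Lemma \ref{lem:res}. Lemma \ref{lem:sub} now shows that $\tau_0$ is a Hodge point.

The transpose $\res_C^*$ also commutes with the connections along $H^{\le 2}_{orb}(Y)$. Comparing asymptotics gives
\[
Z_E\circ\res_C^*=Z_{E|\X_C},\qquad\ell_i\circ\res_C^*=\sum_j(\res_C\eps_i,\eps_j)\,\ell_j .
\]
Thus composition with all $\res_C^*$ is an injective linear map defined over $\Q$. By Lemmas \ref{lem:gamma} and \ref{lem:res} it sends $\kappa\ell_i$ to a rational vector. So $\kappa\ell_i$ is rational.
\end{proof}

\section{The K\"ahler moduli space and global $tt^*$-geometry}

Let $k$ be the largest number of distinct eigenvalues of $U$ on $B$, and let $B^\circ\subset B$ be the dense open set on which it is attained. Let $\mathcal T$ be the universal cover of the space of $k$ distinct points in $\C$. The eigenvalues define a map from the universal cover $\widetilde B^\circ$ to $\mathcal T$. It is an immersion, since the $u_i$ are local coordinates on $M$. Fix $b\in\widetilde B^\circ$. The local system $V_b$ extends isomonodromically to a Lefschetz system over $\mathcal T$, and
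\[
\mathcal Z=\{x\in\mathcal T\mid\dim A^q_a(x)\ge\dim A^q_a(b)\text{ for all }q,a\}
\]
is a closed analytic subset. By Lemma \ref{lem:type} it contains the image of $\widetilde B^\circ$. The \emph{global K\"ahler moduli space} $\mathcal M$ is an irreducible component of $\mathcal Z$ containing this image. Part (3) below shows that there is only one such component.

\begin{thm}\label{thm:main}
Let $\X=[Y/G]$ be a linear quotient of a toric Fano orbifold by an arbitrary finite group.
\begin{enumerate}
\item The big quantum product of $\X$ converges and is semisimple near a dense open subset of $H^2(\X)\oplus H^{<2}_{orb}(\X)$. Its Stokes basis is $\widehat\Gamma$-rational, up to the constant $\kappa$.
\item With the $\widehat\Gamma$-real structure, spanned by the $\kappa^{-1}Z_E$, the quantum $\mathcal D$-module is a variation of pure and polarized TERP-structures on all of $B\subset H^{\le2}_{orb}(\X)$.
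\item The space $\mathcal M$ has dimension $\dim H^{\le2}_{orb}(\X)$. It carries a variation of pure and polarized TERP-structures, whose pull-back to $\widetilde B^\circ$ is the quantum $\mathcal D$-module with its $\widehat\Gamma$-real structure.
\end{enumerate}
\end{thm}

\begin{proof}
Convergence and semisimplicity were shown in section 5. The Stokes basis is rational at $\tau_0$ by Proposition \ref{prop:start}, for every generic direction. It is locally constant in $\tau$, so this holds throughout. This proves (1). Part (2) follows from Proposition \ref{prop:start} and Theorem \ref{thm:general}.

We compute the dimension of $\mathcal M$. Put $q=\lfloor n/2\rfloor$. The element $s=z^q\cdot1$ has degree $-1$ or $-\frac12$. Choose $a$ slightly larger than this degree. By Lemma \ref{lem:type},
\[
A^q_a(b)=\C s,\qquad A^{q-1}_a(b)/A^q_a(b)\simeq H^{\le2}_{orb}(\X).
\]
By semicontinuity all $\dim A^q_a$ and $\dim A^{q-1}_a$ are constant on $\mathcal Z$ near $b$. So $s$ extends to a holomorphic section of $A^q_a$ there. Its coefficients $g_i(u_i)$ in \eqref{eq:local} are non-zero, because $(1,\eps_i)\ne0$. Let $\xi$ be a tangent vector at a smooth point of $\mathcal M$ near $b$. The leading coefficient of $\nabla_\xi s$ at $u_i$ is $-(q-\frac12)\,\xi(u_i)\,g_i(u_i)$. Hence $\xi\mapsto\nabla_\xi s$ is an injection into $A^{q-1}_a/A^q_a$. This gives $\dim\mathcal M\le\dim H^{\le2}_{orb}(\X)$, and the immersion of $\widetilde B^\circ$ gives equality.

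The proof of Theorem \ref{thm:deform} uses the constancy of $\dim A^q_a$ only for $q\ge1$, and these are finitely many conditions. The smooth points of $\mathcal M$ at which they hold with the same values as at $b$ form a connected dense open set $\mathcal M'$. It meets the image of $\widetilde B^\circ$, so it contains a Hodge point. By Theorem \ref{thm:deform} all points of $\mathcal M'$ are Hodge points, and by Lemma \ref{lem:closed}, applied over $\mathcal T$, so are all points of $\mathcal M$. Proposition \ref{prop:sabbah} shows that $\FL(V)$ is pure and polarized on $\mathcal M$. Its pull-back is the quantum $\mathcal D$-module by Lemma \ref{lem:second}(3), and the real structures agree by (1).
\end{proof}

\end{document}
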